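\documentclass[leqno,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newcommand\N{\mathbb N}
\newcommand\E{\mathbb E}
\newcommand\ii{\mathrm i}
\newcommand\ee{\mathbf e}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\rem{\mathbin{\mathrm{rem}}}
\newcommand\re{\operatorname{Re}}
\newcommand\ep{\varepsilon}

\title{Sequence encoding with the Liouville function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove unconditionally that multiplication is definable from addition
and the Liouville function $\lambda$. The same holds for every set that
correlates with $\lambda$ or with the M\"obius function in logarithmic
mean. Hence both functions are logarithmically orthogonal to all sets
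definable in decidable expansions of Presburger arithmetic. We also
determine which multiplicative functions with values in the $d$th roots
of unity define multiplication.
\end{abstract}

The theory of $\p{\N,+}$ is decidable, and a classical line of research,
surveyed by B\`es~\cite{bes}, asks which number-theoretic predicates
bring multiplication back when added to it. The usual method is to find
in the predicate enough prescribed finite configurations to encode
sequences. Bateman, Jockusch, and Woods~\cite{bjw} did so for the primes
under Dickson's conjecture. Bhardwaj and Tran~\cite{bt} adapted their
argument to the square-free numbers, where the configurations provably
exist. Recent work includes Nieuwveld's~\cite{nie} definition of
multiplication from addition and the $n$th prime function, and the
undecidability theorems of Karimov, Nieuwveld, and Ouaknine~\cite{kno}
for various special functions.

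For the Liouville function $\lambda(n)=(-1)^{\Omega(n)}$, this method
runs into Chowla's conjecture. If every finite sign pattern occurs in
$\lambda$, then translates of $\lambda$ encode all finite sets, and
multiplication is definable. However, the best unconditional lower bound
we know of says only that the number of patterns of length $k$ grows
faster than any polynomial~\cite{mrttz}. To our knowledge, even the
undecidability of $\p{\N,+,\lambda}$ has remained open. Being completely
multiplicative and nonperiodic is not enough, since $(-1)^{v_2(n)}$ is
definable in B\"uchi's decidable arithmetic.

We settle this problem by showing that $\p{\N,+,S}$ defines
multiplication for \emph{every} $S\subseteq\N$ that fails to satisfy
\[\sum_{n\in S,\ 1\le n\le N}\frac{\lambda(n)}n=o(\log N),\]
and similarly for the M\"obius function $\mu$ (Theorem~\ref{thm:main}).
Read contrapositively, this is the conclusion of the logarithmic Sarnak
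conjecture under a purely logical hypothesis. Frantzikinakis and
Host~\cite{fh1} obtained that conclusion for zero-entropy systems with
countably many ergodic measures. M\"ullner~\cite{mul} proved M\"obius
orthogonality for automatic sequences even with ordinary averages, which
we do not obtain here. We go on to classify the multiplicative functions
with values in the $d$th roots of unity that define multiplication
(Theorem~\ref{thm:class}). The closest earlier result in that direction
is the classification of multiplicative automatic sequences, completed
by Konieczny, Lema\'nczyk, and M\"ullner~\cite{klm}.

The encoding resembles the way in which Je\v r\'abek~\cite{jer} made
G\"odel's $\beta$-function work without induction. Indices may be
confined to a thin set over which we have little control, as long as the
entries end up unrestricted; and a code is extended by adding to it a
multiple of all earlier moduli. Here we have no divisibility, and the
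multiples of a modulus correspond to the positions at which a binary
sequence repeats one of its prefixes. Our use of first occurrences and
branching points for decoding is modelled on the best-approximation
arguments of Hieronymi and Tychonievich~\cite{ht} and Hieronymi and
Walsberg~\cite{hw}. The freedom that the Chinese remainder theorem
normally provides will come from two-point correlation estimates of
Tao~\cite{tao} and of Frantzikinakis and Host~\cite{fh2}. No particular
long sign pattern is needed.

\begin{Def}\label{def:code}
Let $\N=\{0,1,\dots\}$. Formulas and definability refer to a fixed
expansion of $\p{\N,+}$. A function with finite range is treated as the
collection of its level sets. A \emph{list} is a finite sequence. A
formula $\beta(t,i,\bar w)$ \emph{codes} a list $t_1,\dots,t_m$ of
numbers if there are parameters $\bar w$ and indices $i_1<\dots<i_m$
such that $\beta(t,i,\bar w)$ holds exactly for the pairs
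$(t,i)=(t_l,i_l)$. Nothing else is required of the indices.
\end{Def}

The following observation is standard; cf.\ J.~Robinson~\cite{rob}.
\begin{Lem}\label{lem:sets}
If every finite subset of $\N$ is defined by an instance of one formula
$\varphi(x,\bar w)$, then multiplication is definable.
\end{Lem}
\begin{proof}
For $x>0$, we have $x\mid y$ iff some instance of $\varphi$ defines a
set containing $y$ in which every positive element is the sum of $x$ and
another element. The least positive common multiple of $x$ and $x+1$ is
$x^2+x$, and $2xy=(x+y)^2-x^2-y^2$.
\end{proof}

\begin{Def}\label{def:gauge}
For $x\in\{0,1\}^\N$, the word $x[n;L]=x(n)\dots x(n+L-1)$ is the
\emph{factor} of length $L$ at position $n$. Let $T$ be the shift,
$(Tx)(n)=x(n+1)$. Let $X_x$ be the set of sequences all of whose
prefixes are factors of $x$; it is compact and closed under $T$.

Given $z\in\{0,1\}^\N$, put
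\[R_L=\{n\in\N:z[n;L]=z[0;L]\},\qquad
  s\rem L=s-\max(R_L\cap[0,s]).\]
We call $z$ a \emph{gauge} if it is not periodic and, for every $L$, the
upper density of $\{s:s\rem L\ge g\}$ tends to $0$ as $g\to\infty$.

For a factor $v$ of $z$, let $I(v)$ be the set of $L<|v|$ such that
$v(L)=1$ and the word $v(0)\dots v(L-1)0$ is also a factor of $z$. Sets
of the form $I(v)$, among them $\varnothing$, are \emph{admissible}.
\end{Def}

\begin{Lem}\label{lem:gauge}
Let $z$ be a gauge.
\begin{enumerate}
\item Every factor of $z$ occurs infinitely often, and the sequences
$T^nz$ are pairwise distinct.
\item For every $g$ and all large $L$, distinct elements of $R_L$ differ
by at least $g$.
\item If $I$ is admissible, then so is $I\cup\{L\}$ for infinitely
many $L$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i): The density condition makes each $R_L$ infinite, and every factor
lies in a prefix. If $T^nz=T^{n+q}z$ with $q>0$, then every prefix has
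period $q$, as it occurs beyond position $n$. This would make $z$
periodic.

(ii): If $n,n+q\in R_L$ with $0<q<g\le L$, then $z[q;L-q]=z[0;L-q]$. By
(i), this is false for large $L$.

(iii): Let $I=I(v)$. Extend $v$ letter by letter, appending $0$ if the
result is a factor, and $1$ otherwise. Each word $u$ so obtained is a
factor with $I(u)=I$. For infinitely many of them, both $u0$ and $u1$
are factors. Otherwise one of them would have a unique extension of each
length, and two of its occurrences would contradict (i). For such $u$ we
have $I(u1)=I\cup\{|u|\}$.
\end{proof}

Admissible sets will serve as our sets of indices. The next lemma
provides the $\beta$-function. The gauge itself need not be definable,
since any one code uses only a finite part of it.
\begin{Lem}\label{lem:beta}
Let $c\in\{0,1\}^\N$ be definable, and let $z\in X_c$ be a gauge. There
is a formula $\beta$ with the following property. Assume that
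\[0=L_0<K_1<L_1<\dots<K_M<L_M,\]
where $\{K_1,\dots,K_M\}$ and $\{L_1,\dots,L_M\}$ are admissible. For
$1\le i\le M$, let $d_i\in R_{2L_{i-1}}$ and $n_i=d_1+\dots+d_i$. Assume
that $n_i\le L_i$, and that $z[n;L_i]\ne z[n_i;L_i]$ for all $n<n_i$.
Then for every $s\in\N$, $\beta$ codes the list of the numbers
\[d_i+(s\rem K_i),\qquad\text{where $1\le i\le M$ and $d_i\ne0$.}\]
\end{Lem}
\begin{proof}
For $i<M$, we have $d_{i+1}\in R_{2L_i}$ and $n_i+L_i\le2L_i$, so that
$z[n_{i+1};L_i]=z[n_i;L_i]$. As the $L_i$ increase, it follows that
$z[n_M;L_i]=z[n_i;L_i]$. Thus $n_i$ is the first position at which
$z[n_M;L_i]$ occurs in $z$. Put $n_0=0$.

Let $v,v'$ be factors witnessing that the two sets are admissible. Take
as parameters $s$, $n_M$, and a position and the length of each of
$v,v'$. Add a number $B$ exceeding all of these, and so large that every
factor of length at most $\max(|v|,|v'|)$ occurs at a position below
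$B$. Finally add $w$ such that $c[w;2B]=z[0;2B]$.

We can read $z(n)$ as $c(w+n)$ for $n<2B$. Hence equality of factors
whose positions and lengths are below $B$ is expressible. It follows
that fixed formulas in these parameters define $I(v)$, $I(v')$, and the
maps $L_i\mapsto n_i$ and $K_i\mapsto s\rem K_i$. Both $L_{i-1}$ and
$K_i$ are defined from $L_i$ using the order. Let $\beta(t,L,\bar w)$
say that $L$ is some $L_i\in I(v')$ with $n_i\ne n_{i-1}$, and that
$t=n_i-n_{i-1}+(s\rem K_i)$.
\end{proof}

These lists are far from arbitrary. We will use their entries as
pointers into a second sequence $a$, which must vary enough along the
sets $R_L$.
\begin{Def}\label{def:res}
Let $z$ be a gauge and $a\in\{0,1\}^\N$. Write $j\sim_Lj'$ if
$a(j+d)=a(j'+d)$ for all $d\in R_L\setminus\{0\}$. Let $e_L(g)$ be the
number of $\sim_L$-classes that meet $[0,g)$. For $\delta>0$, we say
that $z$ \emph{$\delta$-resolves} $a$ if
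\[\liminf_{g\to\infty}e_L(g)/g\ge\delta\qquad\text{for every $L$.}\]
The \emph{columns} of a set $W\subseteq\{0,1\}^k$ are the functions
$y\mapsto y(j)$ on $W$, for $j<k$.
\end{Def}

\begin{Lem}\label{lem:words}
Let $c,z,\beta$ be as in Lemma~\ref{lem:beta}, and assume that $z$
$\delta$-resolves $a$. For every $k\ge1$, there is a nonempty
$W\subseteq\{0,1\}^k$ with at least $\delta k/2$ distinct columns such
that for every list $y_1,\dots,y_m$ of words from $W$, $\beta$ codes a
list $t_1,\dots,t_m$ with $a[t_l;k]=y_l$ for all $l$.
\end{Lem}
\begin{proof}
Call a nonempty subset of $\{0,1\}^k$ \emph{wide} if it has at least
$\delta k/2$ distinct columns. Put
\[W(r,L)=\{a[r+d;k]:d\in R_L\setminus\{0\}\},\qquad
  V_L=\{r\in\N:W(r,L)\text{ is wide}\}.\]
Columns $j,j'$ of $W(r,L)$ coincide iff $r+j\sim_Lr+j'$. Let $P$ be the
set of least elements of the $\sim_L$-classes. Then
$|P\cap[r,r+k)|<\delta k/2$ for $r\notin V_L$, whence
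\[k(e_L(g)-k)\le\sum_{r<g}|P\cap[r,r+k)|
  \le k\,|V_L\cap[0,g)|+g\delta k/2.\]
Consequently, there is $g_L$ such that
\[\tag{1}|V_L\cap[0,g)|\ge\delta g/3\qquad\text{for all $g\ge g_L$.}\]

Starting with $L_0=0$, we choose $K_i$, $h_i$, $D_i$, and $L_i$ for
$i=1,2,\dots$, in this order. At stage $i$, write $L=2L_{i-1}$.

By Lemma~\ref{lem:gauge}, pick $K_i>L_{i-1}$ such that
$\{K_1,\dots,K_i\}$ is admissible and the elements of $R_{K_i}$ are at
least $g_L$ apart. These elements cut any initial segment of $\N$ into
intervals, on each of which $s\rem K_i$ runs through $0,1,2,\dots$. All
the intervals but the last have length at least $g_L$. By (1), the set
of $s$ with $s\rem K_i\in V_L$ has lower density at least $\delta/3$.
Since $z$ is a gauge, we can pick $h_i$ so that
\[G_i=\{s:s\rem K_i\in V_L\cap[0,h_i)\}\]
has lower density at least $\delta/4$.

Next, pick a finite $D_i\subseteq R_L\setminus\{0\}$ such that
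$W(r,L)=\{a[r+d;k]:d\in D_i\}$ for all $r<h_i$. Put
$H_i=\sum_{l\le i}\max D_l$. By Lemma~\ref{lem:gauge} again, pick
$L_i>\max(K_i,H_i)$ such that $\{L_1,\dots,L_i\}$ is admissible and the
words $z[n;L_i]$, $n\le H_i$, are pairwise distinct. The hypotheses of
Lemma~\ref{lem:beta} now hold for every $M$ and every choice of
$d_i\in D_i\cup\{0\}$.

By averaging over a long initial segment of $\N$, for each $M$ there is
an $s$ that belongs to at least $\delta M/5$ of the sets
$G_1,\dots,G_M$. Whenever $s\in G_i$, the set $W(s\rem K_i,2L_{i-1})$ is
wide. There are only finitely many wide sets. Hence, given $m$, we can
take $M$ so large that one wide set $W$ arises in this way at $m$ stages
$i_1<\dots<i_m$. For $y_1,\dots,y_m\in W$, choose $d_{i_l}\in D_{i_l}$
with
\[a[d_{i_l}+(s\rem K_{i_l});k]=y_l,\]
and let the other $d_i$ be $0$. Lemma~\ref{lem:beta} gives the required
code. Shorter lists are handled by using fewer stages. Finally, some $W$
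is obtained for infinitely many $m$, and this $W$ works for all $m$.
\end{proof}

We can now remove the restriction on the entries.
\begin{Lem}\label{lem:crit}
Let $a,c\in\{0,1\}^\N$ be definable. If some gauge $z\in X_c$
$\delta$-resolves $a$ for some $\delta>0$, then multiplication is
definable.
\end{Lem}
\begin{proof}
Given $k$, take $W$ from Lemma~\ref{lem:words} and fix $y_0\in W$. For
$j<k$, put
\[C_j=\{y\in W:y(j)\ne y_0(j)\}.\]
Let $P_k$ be the set of $j<k$ such that $C_j\ne C_{j'}$ for all $j'<j$.
Then $0\in P_k$. Also $|P_k|\ge\delta k/4$, because $C_j$ determines the
$j$th column up to complementation.

We claim that one formula $\beta'$, independent of $k$, codes every list
$j_1,\dots,j_m$ of elements of $P_k$. Apply Lemma~\ref{lem:words} to two
lists of words. The first is
\[y_0,\ C_{j_1},\ y_0,\ C_{j_2},\ \dots,\ y_0,\ C_{j_m},\ y_0,\]
with each set enumerated in any order, and the second enumerates $W$.
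The parameters of $\beta'$ are $k$ and those of the two resulting codes.
Let $t_1$ be the first entry of the first coded list. Call an index of
that list a \emph{separator} if its entry $t$ satisfies
$a[t;k]=a[t_1;k]$. As $y_0\notin C_j$, the separators are exactly the
displayed occurrences of $y_0$. For successive separators $i<i'$, let
$\beta'$ assign to $i$ the least $j<k$ such that for every entry $t$ of
the second list,
\[a(t+j)\ne a(t_1+j)\iff
  \parbox[t]{.5\linewidth}{$a[t;k]=a[t';k]$ for some entry $t'$ of the
  first list with index strictly between $i$ and $i'$.}\]
This is a first-order condition, and it assigns $j_l$ to the $l$th
separator. The claim follows.

Fix an integer $r\ge10/\delta$, and let $A\subseteq\N$ be finite. Take
$k$ so large that $rn\le k$ for all $n\in A$, and that
$P=P_k\setminus\{0\}$ has at least $\delta k/5$ elements. For $n\in A$,
the sets $P+ln$, $0\le l\le r$, lie in $[0,2k)$ and have total size
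greater than $2k$. Two of them meet, so $ln\in P-P$ for some
$1\le l\le r$. Repeating this difference $r!/l$ times and padding with
zero differences, we obtain
\[r!\,n=(p_1-p_1')+\dots+(p_{r!}-p_{r!}'),\qquad p_j,p'_j\in P.\]
Concatenate the blocks $0,p_1,p_1',\dots,p_{r!},p_{r!}'$ for all
$n\in A$, and code the result by $\beta'$. Then $n\in A$ iff some entry
$0$ is immediately followed by $2\cdot r!$ entries with alternating sum
$r!\,n$. Since $r$ does not depend on $A$, this is expressed by a single
formula, and Lemma~\ref{lem:sets} applies.
\end{proof}

It remains to find a gauge. We will pick one at random.
\begin{Def}\label{def:dec}
Put $\ee(\alpha)=\exp(2\pi\ii\alpha)$. For bounded
$F\colon\N\to\mathbb C$, let
\[\E_NF(n)=\frac1{\log N}\sum_{n=1}^N\frac{F(n)}n.\]
A function $b\colon\N\to\mathbb C$ with $|b|\le1$ is \emph{decorrelated}
if
\[\lim_{N\to\infty}\E_N\,b(n)\overline{b(n+h)}\,\ee(n\alpha)=0
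  \qquad\text{for all $h\ge1$ and $\alpha\in\mathbb R$.}\]
\end{Def}
Since $\E_NF(n+1)-\E_NF(n)\to0$, the same then holds with
$b(n+i)\overline{b(n+j)}$ in place of $b(n)\overline{b(n+h)}$, for all
$i\ne j$.

\begin{Lem}\label{lem:random}
Let $b$ be decorrelated and $a\in\{0,1\}^\N$. If
$\gamma=\limsup_N|\E_N\,a(n)b(n)|$ is positive, then $X_a$ contains a
gauge that $\gamma^2$-resolves $a$.
\end{Lem}
\begin{proof}
Choose an infinite set $\mathcal N\subseteq\N$ along which
$|\E_N\,a(n)b(n)|\to\gamma$, and along which the averages under $\E_N$
of the point masses at $T^na$ converge weakly. Their limit $\nu_0$ is a
$T$-invariant probability measure on $X_a$. Let $\E$ be the limit of
$\E_N$ along a nonprincipal ultrafilter on $\mathcal N$. It is a
positive, shift-invariant linear functional, and it agrees with the
ordinary mean when the latter exists.

First, $\nu_0$ is not concentrated on the periodic sequences. Otherwise,
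given $\ep>0$, there is $q\ge1$ such that $\nu_0\{x:T^qx=x\}>1-\ep$.
Then $\E|a(n+jq)-a(n)|<\ep$ for all $j$. By the Cauchy--Schwarz
inequality, for every $J$ we get
\[\gamma=\Bigl|\E\frac1J\sum_{j<J}a(n+jq)b(n+jq)\Bigr|
  \le\ep+\E\Bigl|\frac1J\sum_{j<J}b(n+jq)\Bigr|\le\ep+J^{-1/2},\]
which contradicts $\gamma>0$. By ergodic decomposition, $X_a$ therefore
carries an ergodic invariant probability measure $\nu$ for which the
periodic sequences form a null set.

For a word $u$, let $1_u$ be the indicator of the set of sequences
beginning with $u$. By Herglotz's theorem, there is a finite measure
$\tau_u$ on $\mathbb R/\mathbb Z$ with
$\int1_u(T^nz)1_u(T^{n'}z)\,d\nu(z)=\int\ee((n-n')\alpha)\,d\tau_u(\alpha)$.
For $i\ne j$, dominated convergence gives
\[\int\bigl|\E_N\,b(n+i)\overline{b(n+j)}\,1_u(T^nz)\bigr|^2d\nu(z)
 =\int\bigl|\E_N\,b(n+i)\overline{b(n+j)}\,\ee(n\alpha)\bigr|^2
   d\tau_u(\alpha)\to0.\]
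There are countably many triples $u,i,j$. We may thus thin out
$\mathcal N$, and redefine $\E$ accordingly, so that $\nu$-almost every
$z$ satisfies
\[\tag{2}\E\,b(n+i)\overline{b(n+j)}\,1_u(T^nz)=0
  \qquad\text{for all $u$ and all $i\ne j$.}\]
Fix such a $z$ which is moreover nonperiodic, generic for $\nu$, and in
the support of $\nu$.

Given $L$, write $R=R_L$ and $u=z[0;L]$, so that $1_R(n)=1_u(T^nz)$. The
set $R$ has density $\rho=\int1_u\,d\nu>0$. Put
$\phi_g(n)=|R\cap[n,n+g)|/g$. As $z$ is generic, the ordinary mean of
$|\phi_g-\rho|$ is
\[\ep_g=\int\Bigl|\frac1g\sum_{j<g}1_u\circ T^j-\rho\Bigr|\,d\nu,\]
which tends to $0$ by the ergodic theorem. If $s\rem L\ge g$, then
$\phi_g(s-g+1)=0$. The upper density of such $s$ is therefore at most
$\ep_g/\rho$. This shows that $z$ is a gauge.

Consider the positive semidefinite form
$\p{F,F'}=\rho^{-1}\E(1_RF\overline{F'})$, and the functions
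$a_j(n)=a(n+j)$ and $b_j(n)=\overline{b(n+j)}$. They have norm at most
$1$, and the $b_j$ are pairwise orthogonal by (2). Shift invariance
gives
\[\Bigl|\sum_{j<g}\p{a_j,b_j}\Bigr|
  =\frac g\rho\,\bigl|\E\,\phi_g(n)\,a(n+g-1)b(n+g-1)\bigr|
  \ge g\,(\gamma-\ep_g/\rho).\]
On the other hand, $a_j-a_{j'}$ has norm $0$ if $j\sim_Lj'$. Letting $C$
range over the classes of $\sim_L$ on $[0,g)$, we obtain
\[\Bigl|\sum_{j<g}\p{a_j,b_j}\Bigr|
  \le\sum_C\Bigl\|\sum_{j\in C}b_j\Bigr\|
  \le\sum_C\sqrt{|C|}\le\sqrt{e_L(g)\,g}.\]
The two estimates imply $\liminf_ge_L(g)/g\ge\gamma^2$.
\end{proof}

We need two published theorems about a multiplicative function $f$ with
$|f|\le1$; we set $f(0)=0$. Let $h\ge1$. Frantzikinakis and
Host~\cite{fh2} proved that
\[\tag{3}\E_N\,f(n)\overline{f(n+h)}\,\ee(n\alpha)\to0
  \qquad\text{for every irrational $\alpha$.}\]
Tao~\cite[Cor.~1.5]{tao} proved that
\[\tag{4}\E_N\,f(qn+r)\overline{f(qn+r+h)}\to0
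  \qquad\text{for all $q\ge1$ and $r\ge0$,}\]
provided that for every Dirichlet character $\chi$ and every $A\ge1$,
\[\tag{5}\inf_{|t|\le Ax}\sum_{p\le x}
  \frac{1-\re f(p)\overline{\chi(p)}p^{-\ii t}}p\to\infty
  \qquad\text{as $x\to\infty$.}\]
From now on, $p$ denotes a prime. The verification of (5) below is a
standard argument; cf.\ \cite[App.~C]{mrt}.

\begin{Lem}\label{lem:mult}
Let $f$ be multiplicative with $|f|\le1$, and let $d\ge1$ be such that
$f(p)^d=1$ for all $p$. If $\sum_{f(p)\ne\chi(p)}1/p=\infty$ for every
Dirichlet character $\chi$, then $f$ is decorrelated. In particular,
$\lambda$ and $\mu$ are decorrelated.
\end{Lem}
\begin{proof}
Irrational $\alpha$ are covered by (3). Rational $\alpha$ are covered by
(4), on splitting $n$ into residue classes. It thus suffices to check
(5).

Suppose that the sum in (5) stays bounded along a sequence of pairs
$(x,t)$ with $x\to\infty$ and $|t|\le Ax$. Let $D$ be a positive common
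multiple of $d$ and the order of $\chi$. Since
$1-\re w^D\le D^2(1-\re w)$ for $|w|=1$, the quantity
\[\sum_{p\le x}\frac{1-\re p^{-\ii Dt}}p
  =\log\log x-\log\bigl|\zeta(1+1/\log x+\ii Dt)\bigr|+O(1)\]
is bounded as well. For $1<\sigma\le2$, we have
$\zeta(\sigma+\ii\tau)\ll1/|\tau|$ when $0<|\tau|\le2$, and
$\zeta(\sigma+\ii\tau)\ll(\log|\tau|)^{2/3}$ when $|\tau|\ge2$ by the
Vinogradov--Korobov bound. This forces $t\ll1/\log x$, whence
$\sum_{p\le x}|p^{-\ii t}-1|/p\ll|t|\log x\ll1$. So the sum in (5)
stays bounded with $t=0$. As $f(p)\overline{\chi(p)}$ takes finitely
many values, this contradicts the hypothesis.

For $\lambda$ and $\mu$, the hypothesis follows from Dirichlet's
theorem, applied to the primes congruent to $1$ modulo the modulus
of~$\chi$.
\end{proof}

\begin{Thm}\label{thm:main}
Let $b$ be $\lambda$, $\mu$, or any other decorrelated function, and let
$S\subseteq\N$. Then either multiplication is definable in
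$\p{\N,+,S}$, or
\[\tag{6}\sum_{n\in S,\ 1\le n\le N}\frac{b(n)}n=o(\log N).\]
In particular:
\begin{enumerate}
\item Multiplication is definable in $\p{\N,+,\lambda}$, and the theory
of this structure is undecidable.
\item Every set definable in an expansion of $\p{\N,+}$ with decidable
theory satisfies \textup{(6)}.
\end{enumerate}
\end{Thm}
\begin{proof}
If (6) fails, apply Lemmas \ref{lem:random} and~\ref{lem:crit}, taking
both $a$ and $c$ to be the indicator of $S$. For (i), the sums in (6)
for $b=\lambda$ and the two level sets of $\lambda$ differ by
$\sum_{n\le N}1/n$, so (6) fails for one of them. The rest follows from
the undecidability of $\p{\N,+,\cdot}$.
\end{proof}

Not every multiplicative function behaves like $\lambda$. Among those
with values in the $d$th roots of unity, the only exceptions are the
functions that are periodic away from a single prime. The last case of
the proof is related to Villemaire's theorem~\cite{vil} on B\"uchi
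arithmetic in two bases, and the undefinability argument is a standard
one from automata theory.
\begin{Thm}\label{thm:class}
Let $d\ge1$, and let $f$ be multiplicative with $f(n)^d=1$ for all
$n\ge1$. Then multiplication is definable in $\p{\N,+,f}$ if and only
if there is no prime $p$ for which $n\mapsto f(n)1_{p\nmid n}$ is
periodic.
\end{Thm}
\begin{proof}
Assume first that such a $p$ exists. Represent numbers by their infinite
words of base-$p$ digits, least significant digit first, and let
$\kappa$ be the word $f(1)f(p)f(p^2)\dots$. Since
$f(n)=f(p^{v_p(n)})f(n/p^{v_p(n)})$, both addition and $f$ are monadic
second-order definable from the digits and $\kappa$. By B\"uchi's
theorem~\cite{buc}, any definable $S\subseteq\N$ is thus recognized by a
finite automaton that reads the digits together with $\kappa$.

For fixed $e$, the block $\{n<p^e:p^et+n\in S\}$ is determined by the
set of states from which the input after the first $e$ letters is
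accepted. Hence the number of different blocks, as $t$ varies, is
bounded independently of $e$. The set of squares does not have this
property, since $\{r\}$ is one of its blocks for every square residue
$r$ modulo $p^e$. So multiplication is not definable.

Assume now that there is no such $p$. If $f$ satisfies the hypothesis of
Lemma~\ref{lem:mult}, then (6) with $b=f$ fails for some level set of
$f$, and Theorem~\ref{thm:main} applies. Otherwise, fix a character
$\chi$ modulo $q$ with $\sum_{f(p)\ne\chi(p)}1/p<\infty$. Write
$\chi=\prod_{p\mid q}\chi_p$, where $\chi_p$ is a character modulo
$p^{v_p(q)}$, and let $\chi_p=1$ for $p\nmid q$. Put
\[\tilde\chi(n)=\prod_{p\mid q}\chi_p(n/p^{v_p(n)}),\qquad
  g=f/\tilde\chi.\]
Then $g$ is multiplicative and $\sum_{g(p)\ne1}1/p<\infty$. Let $E$ be
the set of primes $p$ such that $p\mid q$, or $g(p^e)\ne1$ for some $e$.

\emph{Case 1: $E$ is infinite.} Let $A\subseteq[1,k]$. For $j\in A$,
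choose distinct primes $p_j>\max(k,q)$ and exponents $e_j$ with
$g(p_j^{e_j})\ne1$. Put $m_p=p$ if $g(p)\ne1$, and $m_p=p^2$ otherwise.
Take $Y$ larger than $k$, $q$, and all $p_j$, such that
$\theta=k\sum_{p>Y}1/m_p<1$. Consider the $n\in\N$ such that
\[n+j\equiv p_j^{e_j}\pmod{p_j^{e_j+1}}\qquad\text{for $j\in A$,}\]
and $n$ is divisible by $p^{v_p(q\cdot k!)+1}$ for every other prime
$p\le Y$. They form an arithmetic progression whose modulus $Q$ has no
prime factor above $Y$. Of its $X/Q+O(1)$ elements up to $X$, at most
$\theta X/Q+k\pi(X+k)$ satisfy $m_p\mid n+j$ for some $p>Y$ and
$1\le j\le k$. As $\pi(X)=o(X)$, some element $n$ satisfies none of
these divisibilities.

For this $n$ and $1\le j\le k$, we have $\tilde\chi(n+j)=\tilde\chi(j)$.
Moreover, $g(n+j)$ equals $g(j)g(p_j^{e_j})$ if $j\in A$, and $g(j)$
otherwise. Thus
\[A=\{j\in[1,k]:f(n+j)\ne f(j)\},\]
and Lemma~\ref{lem:sets} applies after a shift by $1$.

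\emph{Case 2: $E$ is finite.} We have $f=\prod_{p\in E}F_p$, where
\[F_p(n)=g(p^{v_p(n)})\,\chi_p(n/p^{v_p(n)})\]
is $p$-adically locally constant on the positive integers. Each function
$F_p(n)1_{p\nmid n}$ is periodic. By our assumption, $F_p$ must
therefore be nonperiodic for at least two primes $p\in E$.

For such a $p$, let $Q$ be the largest divisor of
$q\prod_{p'\in E}p'$ that is coprime to $p$. The function
$n\mapsto f(1+Qn)=F_p(1+Qn)$ is definable and $p$-adically locally
constant. Suppose that it has a period $p^em$, where $p\nmid m$. Given
positive $u\equiv u'\pmod{p^e}$, choose multiples $n,n'\in\N$ of $m$
such that $1+Qn$ and $1+Qn'$ are sufficiently close to $u$ and $u'$
$p$-adically. Then $n\equiv n'\pmod{p^em}$, so $F_p(u)=F_p(u')$. This
makes $F_p$ periodic, a contradiction. Hence some level set of
$n\mapsto f(1+Qn)$ is nonperiodic.

We thus obtain definable nonperiodic $z,a\in\{0,1\}^\N$ that are locally
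constant for two different primes $p$ and $p'$, respectively. Each set
$R_L$ of $z$ contains $p^e\N$ for some $e$. So $z$ is a gauge, and
likewise $a$ is a gauge. Let $j\ne j'$. By Lemma~\ref{lem:gauge}(i),
$a(n+j)\ne a(n+j')$ for some $n$. This inequality persists if we replace
$n$ with a positive multiple of $p^e$ that is $p'$-adically close enough
to $n$. Hence $j\not\sim_Lj'$. This shows that $z$ $1$-resolves $a$, and
Lemma~\ref{lem:crit} applies with $c=z$.
\end{proof}

If an exceptional $f$ is completely multiplicative, then the word
$\kappa$ is periodic. In this case $f$ is $p$-automatic, and the theory
of $\p{\N,+,f}$ is decidable by B\"uchi's theorem. Thus a completely
multiplicative function with values in the $d$th roots of unity is
either automatic, or defines all of arithmetic together with addition.

\end{document}
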